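\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hopp}{H_{\mathrm{opp}}}
\newcommand{\Hadj}{H_{\mathrm{adj}}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title[The systole of random 3-manifolds to second order]{The systole of random hyperbolic 3-manifolds to second order, and the systole of their doubles}
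\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n$ be the random 3-manifold of Petri and Raimbault, glued from $n$ truncated tetrahedra. Roig-Sanchis showed that its expected systole has a limit $\mathfrak s$. We prove that $\E[\sys(M_n)]=\mathfrak s+\mathfrak c/n+o(1/n)$, with a formula for $\mathfrak c$. The same holds for all moments, and the law of the systole converges at rate exactly $1/n$. We also show that $M_n$ fails to be hyperbolic with probability asymptotic to $1/(36n)$, that its edge degrees have a Poisson--Dirichlet limit, and that $n$ times the systole of its double has a non-degenerate limit law. The last two results answer questions of Petri and Raimbault.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{systole} $\sys(M)$ of a compact hyperbolic manifold $M$ is the smallest length of a closed geodesic in $M$. How large it can be in terms of the volume is a classical problem. Random constructions lead to a complementary one, which is to describe the systole of a typical manifold of large volume.

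Petri and Raimbault \cite{PR} introduced a random compact 3-manifold $M_n$, obtained by gluing $n$ truncated tetrahedra, and proved that it is hyperbolic with totally geodesic boundary with probability tending to one. In \cite[Question 3]{PR} they asked for the limit of $\E[\sys(M_n)]$. They also asked for a sequence $s_n$ such that the double $DM_n$ satisfies $\sys(DM_n)\sim s_n$ in probability. Roig-Sanchis \cite{RS} answered the first part: with the convention that the systole is $0$ when $M_n$ is not hyperbolic,
\[
\lim_{n\to\infty}\E[\sys(M_n)]=\mathfrak s:=\int_0^\infty e^{-\lambda(t)}\,dt\approx2.56033 .
\]
Here $\lambda(t)$ is the limiting mean number of primitive closed geodesics of length at most $t$ (Section~\ref{ss:cycles}). No rate of convergence is given there. We keep the same convention and find the next term, for the whole distribution.

\begin{theorem}\label{main}
Let $\psi$ be the function defined in \eqref{psi}. For every $p\ge0$, the function $(1+t)^p\psi(t)e^{-\lambda(t)}$ is integrable, and
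\[
\int_0^\infty(1+t)^p\,\Big|\PP[\sys(M_n)>t]-e^{-\lambda(t)}\Big(1+\frac{\psi(t)}n\Big)\Big|\,dt=o\Big(\frac1n\Big).
\]
In particular,
\[
\E[\sys(M_n)]=\mathfrak s+\frac{\mathfrak c}{n}+o\Big(\frac1n\Big),\qquad \mathfrak c=\int_0^\infty\psi(t)e^{-\lambda(t)}\,dt .
\]
\end{theorem}

Integrating against $f'$ gives such an expansion of $\E[f(\sys(M_n))]$ for every $C^1$ function $f$ whose derivative grows at most polynomially. Since $\psi=-1/36$ near $0$, the Wasserstein distance between the law of $\sys(M_n)$ and its limit is asymptotic to a positive constant divided by $n$. So the rate is optimal, and it remains so if one conditions on hyperbolicity (Remark~\ref{sharp}). We have not evaluated the particular coefficient $\mathfrak c$ numerically, and we do not prove that it is non-zero.

The number $1/36$ has the following meaning.

\begin{theorem}\label{nonhyp}
The probability that $M_n$ has no hyperbolic metric with totally geodesic boundary is asymptotic to $\dfrac1{36n}$.
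\end{theorem}

Both proofs need to know when two given edges of the triangulation coincide. The answer also settles \cite[Question 1]{PR} and the remaining part of \cite[Question 3]{PR}.

\begin{theorem}\label{double}
Let $d_1\ge d_2\ge\cdots$ be the degrees of the edges of $M_n$, and let $(V_1,V_2,\dots)$ have the Poisson--Dirichlet law of parameter $1/2$. Then, in distribution,
\[
\Big(\frac{d_1}{6n},\frac{d_2}{6n},\dots\Big)\longrightarrow(V_1,V_2,\dots)
\qquad\text{and}\qquad n\sys(DM_n)\longrightarrow\frac{2\pi}{3V_1}.
\]
In particular, no deterministic sequence $s_n$ satisfies $\sys(DM_n)\sim s_n$ in probability.
\end{theorem}

\subsection{Structure of the proofs}
To first order, the systole is read off from the cycles of the dual graph, with every tetrahedron given the shape of a regular ideal octahedron. Three effects are of order $1/n$. The numbers of cycles are not exactly Poisson. The graph may contain a \emph{tangle}, that is, a small connected subgraph with two independent cycles, and this can create or deform short geodesics. Finally, one particular tangle can destroy hyperbolicity.

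We handle the first effect with an estimate whose error is multiplicative, so that it can be integrated over all lengths. For the second, we construct the hyperbolic metric directly by solving the angle equations, in place of the Dehn filling estimates of \cite{PR,RS}. An edge of degree $d$ gets length $O(1/d)$, and it changes only the lengths of curves that pass next to it, by $O(1/d^2)$. For the third, we show that two adjacent edges of degree three force an annulus or a M\"obius band exactly when two other edges coincide. An exploration argument shows that this has limiting probability $2/3$.

\subsection{Organization}
Section~\ref{s:model} describes the model and defines $\psi$. Section~\ref{s:conv} contains the probabilistic estimates, and Section~\ref{s:geom} constructs the metric. Theorems~\ref{main} and~\ref{nonhyp} are proved in Section~\ref{s:sys}, and Theorem~\ref{double} in Section~\ref{s:double}.

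\subsection{Notes and references}
The closest earlier work is \cite{RS}, which builds on the Poisson limit for the length spectrum in \cite{RSspec} and is a counterpart of Petri's theorem for random surfaces \cite{Petri}. Our proofs do not use these results. For surfaces glued from polygons, Poisson--Dirichlet limits are due to Gamburd \cite{Gamburd}, Chmutov--Pittel \cite{CP} and Budzinski--Curien--Petri \cite{BCP}.

Several of our tools are borrowed. Tangles come from Friedman \cite{Friedman}, and step-by-step exploration of the gluing is used in \cite{BCP,PR}. The first two parts of Proposition~\ref{avoid} adapt the local lemma method of Lu and Sz\'ekely \cite{LS}; see also \cite{MWW}. The extended dihedral angles are those of Luo and Yang \cite{LY}. The idea of trapping a solution of the angle equations in a box appears, with the combinatorial Ricci flow, in the work of Feng--Ge--Hua \cite{FGH}, Zhao \cite{Zhao} and Uemura \cite{Uemura}. Their criteria require all degrees to be at least six, whereas we must allow degrees down to three.

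\section{The systole: an expansion in terms of cycles and tangles}\label{s:model}

The letters $c,C$ denote positive constants that may change from line to line. We write $B(k)$ for any quantity bounded by $(2k)^{Ck}$.

\subsection{The probabilistic model}
Take $n$ oriented truncated tetrahedra. We call their hexagons \emph{faces}, and the six lines along which two faces of a tetrahedron meet its \emph{sides}. A \emph{gluing} is one of the three orientation-reversing identifications of two distinct faces. A \emph{pattern} $\beta$ is a set of gluings no two of which use the same face. Its \emph{size} $|\beta|$ is its number of gluings, and the faces it does not use are \emph{free}. The \emph{graph} of $\beta$ has the tetrahedra involved as vertices, joined by the gluings. The \emph{excess} of $\beta$ is its size minus its number of tetrahedra. Patterns are \emph{disjoint} if they share no tetrahedron.

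Let $\omega$ be a uniformly random pattern without free faces, with law $\bP$. It defines a compact manifold $M(\omega)$. Let $\PP$ be $\bP$ conditioned on the graph being simple. Then $M_n$ is $M(\omega)$ under $\PP$. The sides are identified into \emph{edges}, and the \emph{degree} $d_e$ of an edge is its number of sides. Going around $e$ gives a closed non-backtracking path of $d_e$ steps in the graph, the \emph{walk} of $e$.

Isomorphisms of patterns preserve the orientations of the tetrahedra, and a \emph{type} is an isomorphism class. If $\beta$ has $v$ tetrahedra and $g$ gluings, the expected number of copies of $\beta$ in $\omega$ under $\bP$ is
\begin{equation}\label{count}
\frac{(12n)^{v-g}}{|\Aut\beta|}R_n(v,g),\qquad R_n(v,g)=\frac{\prod_{i<v}(1-i/n)}{\prod_{i\le g}(1-(2i-1)/4n)} ,
\end{equation}
with $R_n=0$ if there is no room for a copy. For $v\le g$ we have $R_n\le C^g$ and $n|R_n-1|\le C^g$. There are at most $B(k)$ types of size at most $2k$.

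A \emph{cycle} is a pattern whose graph is a cycle. A \emph{tangle} is a connected pattern of excess one whose graph has no vertex of degree one. Its graph is a theta, a figure eight or a barbell. We use two facts repeatedly.
\begin{itemize}
\item A connected pattern whose graph has no vertex of degree one is a cycle, or is a tangle, or contains two distinct tangles.
\item The union of two distinct tangles has excess at least two. So for fixed $L$, two tangles of size at most $L$ occur with probability $O(n^{-2})$. Given one tangle, a second one of size at most $L$ occurs with probability $O(1/n)$.
\end{itemize}

\subsection{Curves and cycles}\label{ss:cycles}
A truncated tetrahedron whose sides have shrunk to ideal points is a regular ideal octahedron. For a type $w$ of cycle, let $l(w)$ be the translation length of the holonomy obtained by gluing such octahedra according to $w$. If $w$ is the walk of an edge, the holonomy is parabolic and $l(w)=0$. Put
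\[
\cW_t=\{w:\ |w|\ge3,\ 0<l(w)\le t\},\qquad \lambda_w=\frac1{|\Aut w|},\qquad\lambda(t)=\sum_{w\in\cW_t}\lambda_w .
\]
The set $\cW_t$ is finite by Lemma~\ref{geod}. Let $\cV$ be the set of types of cycles of size one or two.

Our types are the classes of words of \cite{RS}, where $\lambda_w$ is written $|[w]|/(2|w|3^{|w|})$. Summation by parts turns $\int e^{-\lambda}$ into the series of \cite[Theorem 1.1]{RS}, whose exponents should be read with a minus sign.

\begin{lemma}\label{growth}
For $t\ge3$ we have $\lambda(t)\ge ce^{0.7t}$.
\end{lemma}

\begin{proof}
A word of length $j$ in left and right turns defines a cycle in which one boundary triangle of each octahedron belongs to a closed strip. The holonomy is the corresponding product of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Both matrices have norm $\varphi=(1+\sqrt5)/2$, so $0<l(w)\le2j\log\varphi$ if both letters occur. The word is determined by the cycle together with a starting gluing, a direction and a corner. Hence a type $w$ comes from at most $6j\lambda_w$ words, and $\lambda(2j\log\varphi)\ge(2^j-2)/6j$ for $j\ge3$. Finally, $\log2/(2\log\varphi)>0.72$.
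\end{proof}

\subsection{The second term}
Let $W$ be a finite set of types of cycles, and put $\Lambda_i=\sum_{w\in W}|w|^i\lambda_w$. If a tangle $H$ contains $j$ cycles with types in $W$, let $\mu_W(H)=\max(j-1,0)$, except that $\mu_W(H)=0$ for barbells. Define
\[
a(W)=\frac{\Lambda_2-\Lambda_1^2-2\Lambda_1}4+\frac1{12}\sum_H\frac{\mu_W(H)}{|\Aut H|},
\]
where the sum, which is finite, runs over types of tangles.

For a pattern $\beta$ with simple graph, let $\sys^\circ(\beta)\in(0,\infty]$ be the least positive value of $l$ on its cycles. For a tangle $H$ with simple graph, let $Y_H$ be obtained by attaching an infinite tree of tetrahedra to each free face of $H$ and deleting the edges of infinite degree.

Two types of tangles are \emph{special}. They are the unions of the walks of two edges of degree three that pass through a common tetrahedron, as opposite sides ($\Hopp$) or as adjacent sides ($\Hadj$). For these we set $\sys(H)=\infty$. For every other $H$, Lemma~\ref{local} shows that $Y_H$ has a unique hyperbolic structure made of truncated tetrahedra in which the deleted edges have length zero. We let $\sys(H)$ be its systole. Now set
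\begin{equation}\label{psi}
\psi(t)=a(\cW_t\cup\cV)-a(\cV)-\frac1{36}+\frac1{12}\sum_{H}\frac{\one[\sys(H)>t]-\one[\sys^\circ(H)>t]}{|\Aut H|},
\end{equation}
where $H$ runs over types of tangles with simple graph. We will see that the sum has finitely many non-zero terms for all $t$ outside a countable set. By Lemma~\ref{geod}, $\psi(t)=-1/36$ for small $t$.

\section{Convergence}\label{s:conv}

\subsection{Avoiding cycles}
Let $N_W$ be the event that $\omega$ has no cycle with type in $W$.

\begin{prop}\label{avoid}
Let the types in $W$ have size at most $k\le(\log n)^{0.95}$. For large $n$:
\begin{enumerate}
\item[(a)] $\bP[N_W]=e^{-\Lambda_0}(1+O(B(k)/n))$.
\item[(b)] Given that $\omega$ contains a pattern $\beta$ with $|\beta|\le n^{0.9}$, the probability that no cycle with type in $W$ is disjoint from $\beta$ is at most $Ce^{-\Lambda_0}$.
\item[(c)] If $W$ is fixed, then $\bP[N_W]=e^{-\Lambda_0}(1+a(W)/n+o(1/n))$.
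\end{enumerate}
\end{prop}

\begin{proof}
We identify a pattern with the event that $\omega$ contains it, and note that $B(k)=n^{o(1)}$. Let $\cA$ be the set of all cycles on the $n$ tetrahedra with type in $W$. For $\cB\subset\cA$, let $N(\cB)$ be the event that no member of $\cB$ occurs. For a set $V$ of faces, let $\cB_V$ consist of the members that use no face of $V$.

\emph{Switching.} Let $g$ be a gluing of faces $a,b$, and let $a',b'$ be their partners in $\omega$. If $a'=b$, replace the gluing of $a$ by $g$. Otherwise, replace the gluings of $a$ and $b$ by $g$ and a uniformly random gluing of $a'$ to $b'$. Whatever the value of $a'$, the result has law $\bP[\,\cdot\mid g]$.

Do this in turn for the gluings of a pattern $\beta$. We obtain $\omega^\beta$, of law $\bP[\,\cdot\mid\beta]$, and an independent set $V'$ of at most $|\beta|$ faces, namely the faces $a'$. A gluing of $\omega$ that uses no face of $\beta$ survives in $\omega^\beta$. A gluing of $\omega^\beta$ that uses no face of $\beta$ or $V'$ was already in $\omega$. So if the members of $\cB$ use no face of $\beta$, then
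\begin{equation}\label{switch}
\bP[N(\cB)\mid\beta]\le\bP[N(\cB)]\le\max_{|V'|\le|\beta|}\bP[N(\cB_{V'})\mid\beta].
\end{equation}

\emph{The local lemma.} By symmetry, the sum of $\bP[\alpha]$ over the $\alpha\in\cA$ that use a given face is at most $\theta=B(k)/n$. We claim that for every $\cB$, every $V$ and every pattern $\gamma$ of size at most $k$,
\begin{equation}\label{lll}
\bP[N(\cB)]\ge(1-2\theta|V|)\,\bP[N(\cB_V)],\qquad\bP[\gamma\mid N(\cB)]\le2\,\bP[\gamma].
\end{equation}
We argue by induction on $|\cB|$. The first inequality is trivial if $\cB_V=\cB$. Otherwise it follows from a union bound and the second inequality for $\cB_V$. For the second, let $V$ be the set of faces of $\gamma$. Then $\bP[\gamma\cap N(\cB)]\le\bP[\gamma]\,\bP[N(\cB_V)]$ by \eqref{switch}, and the first inequality concludes because $4k\theta\le1/2$.

For $\alpha\in\cA$, the measure $\bP[\,\cdot\mid\alpha]$ is a uniform gluing of the remaining faces. So \eqref{lll} holds for it too, for patterns on those faces.

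\emph{Proof of (a).} Let $\alpha\in\cA\setminus\cB$, and let $V$ be its set of faces. By \eqref{switch} and \eqref{lll},
\[
\bP[N(\cB_V)\mid\alpha]=(1+O(k\theta))\,\bP[N(\cB)].
\]
If $\alpha'\in\cB\setminus\cB_V$ is compatible with $\alpha$, then $\alpha\cup\alpha'$ has positive excess. Hence the sum of $\bP[\alpha'\mid\alpha]$ over these $\alpha'$ is at most $B(k)/n$. Applying the conditional form of \eqref{lll} to the patterns $\alpha'\setminus\alpha$ gives $\bP[N(\cB)\mid\alpha]=(1+O(B(k)/n))\,\bP[N(\cB_V)\mid\alpha]$. By Bayes' rule,
\[
\bP[\alpha\mid N(\cB)]=(1+O(B(k)/n))\,\bP[\alpha].
\]
Now exclude the members of $\cA$ one at a time. We have $\bP[\alpha]=O(1/n)$ and $\sum_\alpha\bP[\alpha]=\Lambda_0(1+O(k^2/n))$, and (a) follows.

\emph{Proof of (b).} Let $V$ consist of all faces of the tetrahedra of $\beta$. Then $\theta|V|=o(1)$, so $\bP[N(\cA_V)\mid\beta]\le\bP[N(\cA_V)]\le2\bP[N_W]$.

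\emph{Proof of (c).} Constants may now depend on $W$. We have
\[
\bP[N_W]=\sum_{\cB\subset\cA}(-1)^{|\cB|}\,\bP\Big[\bigcup\cB\subset\omega\Big],
\]
and we sort the families $\cB$ by the excess of their union. The bounds on $R_n$ justify the termwise limits below.

Excess zero means that the cycles are pairwise disjoint. With $v=\sum|w_i|$, these families contribute
\[
\sum_{j\ge0}\frac{(-1)^j}{j!}\sum_{w_1,\dots,w_j\in W}\lambda_{w_1}\cdots\lambda_{w_j}R_n(v,v)
=e^{-\Lambda_0}\Big(1+\frac{\Lambda_2-\Lambda_1^2-2\Lambda_1}{4n}+o\Big(\frac1n\Big)\Big),
\]
because $R_n(v,v)=1-(v^2-2v)/4n+O_v(n^{-2})$.

A union of excess one consists of a tangle $H$ and of disjoint cycles. The signed number of families with union $H$ is $\mu_W(H)$. So these terms contribute $e^{-\Lambda_0}(12n)^{-1}\sum_H\mu_W(H)/|\Aut H|+o(1/n)$.

If the excess is at least two, choose a maximal subfamily of pairwise disjoint cycles, say $j$ of them. Adding at most two further members gives a subfamily of excess at least two. The added cycles meet at most $2k$ of the $j$ cycles. So by \eqref{count}, the expected number of such subfamilies in $\omega$ is at most $C^j/(\max(j-2k,0)!\,n^2)$. Each extends to at most $C^j$ families $\cB$ in $\omega$, since every member of $\cB$ meets one of the $j$ cycles. The total contribution is $O(n^{-2})$.
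\end{proof}

\subsection{Exploring the edges}
A pattern $\beta$ links the $6n$ sides into closed edges and open chains, which we call \emph{segments}. Each segment has two ends, and each free face carries three ends. So the free faces and the segments form a cubic multigraph, in which we measure distances. A free face is \emph{defective} if it lies on a loop or on two parallel segments. Let $\Psi(\beta)$ be the number of defective faces, those on a loop being counted twice. Clearly $\Psi(\beta)\le C|\beta|$.

Given $\beta\subset\omega$, with $m$ free faces, a \emph{step} consists in choosing a free face $u$ and revealing its gluing. Its partner $u'$ is uniform. A given end on $u$ is attached to each of the $3(m-1)$ ends on other faces with equal probability. Suppose that $q\ge1$ free faces are distinguished, $u$ among them. The step is \emph{safe} if $u'$ is at distance at least $4$ from all distinguished faces and at least $2$ from all defective faces.

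\begin{lemma}\label{safe}
A step is unsafe with probability at most $C(q+\Psi)/m$, and then increases $\Psi$ by at most $12$. A safe step closes no edge and does not increase $\Psi$.
\end{lemma}

\begin{proof}
The first sentence holds because the multigraph is cubic and only the neighbours of $u$ and $u'$ are affected. In a safe step, the segments at $u'$ lead to three distinct faces, all far from $u$, so no edge closes. If $u$ has no loop, each new segment joins a neighbour of $u$ to one of these faces, and no defect is created. If $u$ has a loop, one new segment joins two neighbours of $u'$. This makes at most two faces defective and creates no loop, while $u$ disappears.
\end{proof}

\begin{corol}\label{short}
Let $|\beta|\le n^{0.9}$ and $jd\le n^{0.9}$, and fix $j$ sides whose edges are not closed in $\beta$. There is a family of patterns $\beta'\supset\beta$ with $|\beta'|\le|\beta|+jd$, $\Psi(\beta')\le\Psi(\beta)+12$ and
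\[
\sum_{\beta'}\bP[\beta'\mid\beta]\le C(1+\Psi(\beta))\,jd/n,
\]
such that $\omega\supset\beta$ contains some $\beta'$ whenever one of these sides lies in an edge of degree at most $d$.
\end{corol}

\begin{proof}
For each of the sides, take $d$ steps at an end of its segment, with $q=1$. Stop at the first unsafe step, and let the $\beta'$ be the possible patterns at that time.
\end{proof}

Now fix $r\ge0$ distinct segments of $\beta$. In $\omega\supset\beta$, follow the edge outward from each of their $2r$ ends until one of the chosen segments is reached. This pairs off the $2r$ ends.

\begin{prop}\label{matching}
Fix $\beta$, the $r$ segments, a finite set $W$ and a perfect matching $\pi$ of the $2r$ ends, all independent of $n$. Given $\beta\subset\omega$, the probability that the pairing is $\pi$ and that every cycle with type in $W$ is contained in $\beta$ tends to $e^{-\Lambda_0}/(2r-1)!!$.
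\end{prop}

\begin{proof}
Suppose first that $W=\emptyset$. During an exploration, each of the $2r$ ends has either been paired already, or is prolonged to an end of a current segment, where we place a \emph{token}. Distinguish the faces that carry tokens. Go through the tokens in cyclic order, each time taking a step at the face of the current token. No pair is formed in a safe step.

Call a token \emph{isolated} if it is alone on its face and the other two segments at this face lead to faces without tokens. Call the state \emph{clean} if all tokens are isolated. A safe step at $u$ moves the tokens of $u$ to distinct non-defective neighbours of $u'$, far from all other tokens. So each of them is then alone on its face, and it is isolated if it was alone on $u$. Later safe steps preserve both properties. Thus the state is clean after any $4r$ consecutive safe steps.

Suppose that the state is clean, with $2j$ tokens. A pair is formed only if the current token is attached directly to another one. This has probability $1/(3(m-1))$ for each of the other $2j-1$ tokens. Hence
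\[
Q=\frac{\one[\text{all pairs formed so far belong to }\pi]}{(2j-1)!!}
\]
has zero mean increment in a clean state.

Fix $\varepsilon>0$, and let $U$ count the unsafe steps. Stop when no token is left, or $m<\varepsilon n$, or $U>\log n$. By Lemma~\ref{safe}, each step increases $U$ with probability at most $C(1+U)/m$, where $C$ now depends on $\beta$ and $r$. So $\bE[U]$ is bounded in terms of $\varepsilon$, and the third stopping rule applies with probability $o(1)$.

At most $O(\log n)$ steps are taken in states that are not clean, and each is unsafe with probability $O(\log n/n)$. So the final mean of $Q$ is $1/(2r-1)!!+o(1)$. Each clean step forms a pair with probability at least $1/3m$, and at most $r$ pairs are formed. Summing $1/3m$ over the steps shows that the second stopping rule applies with probability at most $6r/\log(4/\varepsilon)+o(1)$. Letting $\varepsilon\to0$ proves the case $W=\emptyset$.

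In general, let $Z$ count the cycles with type in $W$ that are not contained in $\beta$, and let $A$ be the event that the pairing is $\pi$. Consider the $i$-tuples of such cycles. Those that meet each other, $\beta$ or the chosen segments contribute $O(1/n)$ to the $i$-th factorial moment of $Z$. For any other tuple, apply the first case to its union with $\beta$; only finitely many types arise. This gives
\[
\bE[\one_A\,Z(Z-1)\cdots(Z-i+1)\mid\beta]\to\Lambda_0^i/(2r-1)!!,
\]
and the Bonferroni inequalities finish the proof.
\end{proof}

\section{The geometry of $M_n$}\label{s:geom}

\subsection{Truncated tetrahedra}
Give the sides of a tetrahedron lengths $\ell_{ij}\ge0$, and put $x_{ij}=\cosh\ell_{ij}$ and $s_{ij}=\sinh(\ell_{ij}/2)$. Let $G$ be the matrix with diagonal entries $1$ and other entries $-x_{ij}$. Its principal $3\times3$ minors are $-m_{ijk}$, where
\[
m_{ijk}=2x_{ij}x_{ik}x_{jk}+x_{ij}^2+x_{ik}^2+x_{jk}^2-1>0 .
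\]
The shape is \emph{non-degenerate} if $\det G<0$. Then $G$ is the Gram matrix of a basis $v_1,\dots,v_4$ of $\mathbb R^{3,1}$, and
\[
\sigma=\Big\{p=\sum y_iv_i\in\mathbb H^3:\ y_i\ge0,\ \langle p,v_i\rangle\le0\Big\}
\]
is the truncated tetrahedron with these lengths. A side of length zero is an ideal point. The dihedral angle at the side $12$ is $\alpha_{12}=\arccos\phi_{12}$, where \cite[Lemma 4.3]{LY}
\[
\phi_{12}=\frac{x_{13}x_{14}+x_{23}x_{24}+x_{12}x_{13}x_{24}+x_{12}x_{14}x_{23}-(x_{12}^2-1)x_{34}}{\sqrt{m_{123}m_{124}}}.
\]
Jacobi's identity for minors gives
\begin{equation}\label{sine}
1-\phi_{12}^2=\frac{-\det G}{m_{123}m_{124}}\,\sinh^2\ell_{12}.
\end{equation}
As in \cite{LY}, we extend $\alpha_{12}$ continuously to all lengths by truncating $\phi_{12}$ to $[-1,1]$. If $\ell_{12}=0$, then $\phi_{12}=1$ and $\alpha_{12}=0$. By \eqref{sine}, on a compact set of non-degenerate shapes we have
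\begin{equation}\label{comp}
c\,\ell_{ij}\le\alpha_{ij}\le C\ell_{ij},\qquad\text{and }\ \alpha_{ij}=(1+o(1))\ell_{ij}\ \text{ as all six lengths tend to }0 .
\end{equation}

Suppose that all sides but two have length zero. Let $s,s'$ be the parameters of these two, and $\alpha$ the angle at the first. Substitution gives, for adjacent sides,
\begin{equation}\label{adj}
\tan\frac\alpha2=\frac s{\sqrt{1+s'^2}},\qquad-\det G=16(1+s^2)(1+s'^2),
\end{equation}
and for opposite sides,
\begin{equation}\label{opp}
\sin\frac\alpha2=\min\Big(1,\frac{s\sqrt{1+s'^2}}{\sqrt{1+s^2}}\Big),\qquad-\det G=16(1+s^2)(1+s'^2)(1-s^2s'^2).
\end{equation}

\subsection{The angle equations}
Consider a complex without free faces, with a length assigned to each edge so that all shapes are non-degenerate. Delete the edges of length zero, and suppose that the angles around every other edge sum to $2\pi$. The result is a hyperbolic manifold with totally geodesic boundary (see \cite{FP}). If the shapes lie in a compact set, it is complete, because along a deleted edge the horospheres $\langle p,v_i+v_j\rangle=\text{const}$ match across the faces.

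\begin{prop}\label{solve}
There are constants $D,C$ and a compact set $\cK$ of non-degenerate shapes, containing the regular octahedron, with the following property. Take a finite complex without free faces. Declare some edges deleted, and suppose that the others have degree at least $3$. Call the undeleted edges of degree at most $D$, and their sides, \emph{small}. Assume that no tetrahedron has two small sides, except possibly for one of the following:
\begin{enumerate}
\item[(i)] one tetrahedron with exactly two small sides, which are opposite;
\item[(ii)] two tetrahedra, each with exactly two small sides, which are adjacent.
\end{enumerate}
Assume that in each exceptional tetrahedron these two sides lie in the same pair of edges $e,e'$, which are either distinct and not both of degree $3$, or equal and of degree at least $6$.

Then there are lengths $\ell_f\le C/d_f$, zero exactly on the deleted edges, with all shapes in $\cK$ and with angle sum $2\pi$ around each undeleted edge $f$.
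\end{prop}

\begin{proof}
For a small edge $f$, let $s_f$ range over $[0,7/2]$ if $d_f=3$ and over $[0,2]$ otherwise. We first choose $\varepsilon>0$, independently of $D$, so that three statements hold whenever all other edges have $s\le\varepsilon$.

\emph{1. All shapes, except possibly the one in (i), lie in a fixed compact set of non-degenerate shapes.} This follows from \eqref{adj} and continuity.

\emph{2. If $f$ is small and $s_f$ is maximal, the angle sum at $f$ exceeds $2\pi$.} Suppose first that the edges that are not small have length zero. If $f$ is not involved in (ii), each of its angles is at least $2\arctan s_f$ by \eqref{opp}. So half the angle sum is at least $3\arctan2>3.2$. If $f$ is involved in (ii) and $d_f\ge4$, it has at least two exceptional and two other sides. By \eqref{adj}, half the sum is at least
\[
2\arctan2+2\arctan\frac4{\sqrt{53}}>3.2 .
\]
If $f$ is involved in (ii) and $d_f=3$, the other edge has $s\le2$. Half the sum is then at least
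\[
\arctan\frac72+2\arctan\frac7{2\sqrt5}>3.2 .
\]
Each bound uses at most four angles. By uniform continuity, the half-sums still exceed $\pi$ for small $\varepsilon$.

\emph{3. In case (i), if the angle sums at $e$ and $e'$ are at most $2\pi$, the exceptional shape lies in a fixed compact set of non-degenerate shapes.} Suppose again that the edges that are not small have length zero, and that $s_es_{e'}\ge1$. By \eqref{opp}, both exceptional angles equal $\pi$. If $e\ne e'$ and, say, $d_{e'}\ge4$, then $4\arctan s_e\le\pi$ and $6\arctan s_{e'}\le\pi$. So $s_es_{e'}\le1/\sqrt3$, a contradiction. If $e=e'$, the remaining angles at $e$ vanish, so $s_e=0$, again a contradiction. Only boundedly many angles were used. By compactness, $s_es_{e'}$ therefore stays below a constant less than $1$ for small $\varepsilon$, and \eqref{opp} gives the statement.

By statement 1 and \eqref{comp}, there is $\kappa>0$ such that $\alpha_{ij}\ge\kappa s_{ij}$ in all non-exceptional tetrahedra. Put $K=5\pi/\kappa$ and choose $D\ge\max(24,K/\varepsilon)$. For an undeleted edge $f$ with $d_f>D$, let $s_f$ range over $[0,K/d_f]$. When $s_f$ is maximal, the angle sum at $f$ is at least $(d_f-12)\kappa K/d_f>2\pi$.

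We now have a box on which each angle sum is continuous, equals $0$ on the corresponding lower face, and exceeds $2\pi$ on the upper face. By the Poincar\'e--Miranda theorem, all sums equal $2\pi$ at some point of the box. Statements 1 and 3 provide $\cK$.
\end{proof}

Call $\omega$ \emph{admissible} if its graph is simple and it has at most one tangle of size at most $2D+48$. This fails with $\PP$-probability $O(n^{-2})$.

We label $\Hadj$ as follows. Its tetrahedra are $0123$, $0124$, $0134$ and $0234$, and its edges of degree three are $01$ and $02$. Faces with the same label are glued, except for the two faces $034$, which are free. The two sides labelled $34$ are distinct segments. The only non-trivial automorphism is $(12)(34)$, so $|\Aut\Hadj|=2$.

\begin{prop}\label{adm}
Let $\omega$ be admissible.
\begin{enumerate}
\item[(a)] If $\omega$ contains no special tangle, Proposition~\ref{solve} applies to it with no deleted edge.
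\item[(b)] Suppose that $\omega$ contains $\Hopp$, or contains $\Hadj$ with the two sides $34$ in distinct edges. Then $M(\omega)$ has a triangulation $\omega'$ to which Proposition~\ref{solve} applies with no deleted edge. It differs from $\omega$ only at the tetrahedra of the tangle, and degrees drop by at most $24$.
\item[(c)] If $\omega$ contains $\Hadj$ with the two sides $34$ in the same edge, then $M(\omega)$ is not hyperbolic.
\end{enumerate}
\end{prop}

\begin{proof}
(a) All degrees are at least $3$, because the graph is simple. Suppose that a tetrahedron has two small sides. The union of their walks has size at most $2D$ and branches at this tetrahedron. So it is the unique short tangle $H$.

Two adjacent sides lie in a common face, and the tetrahedron across that face then has two adjacent small sides too. If $H$ has a vertex of degree four, it has no other branch vertex. So the small sides there are pairwise opposite, and we are in case (i). Otherwise $H$ has two vertices of degree three, and at each of them the three available sides are pairwise adjacent. If all three were small, the two vertices would be joined by three gluings. So we are in case (ii).

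If $e=e'$, the walk splits into two closed paths of at least three steps each, so $d_e\ge6$. If $e\ne e'$ and both have degree three, then $H$ is special.

(b) and (c). Perform a 3--2 move on one of the two edges of degree three. In the case of $\Hopp$, the other one now has degree four and passes through four distinct tetrahedra. Let $\omega'$ be the result.

In the case of $\Hadj$, the move on $01$ replaces the first three tetrahedra by $1234$ and a second copy of $0234$. The two copies of $0234$ form a pillow around $02$. The pillow contains a closed disc $\Delta$, bounded by the two sides $34$ and two arcs of $\partial M(\omega)$. By admissibility, its four outer faces are glued to tetrahedra outside it. Flatten the pillow, identifying these faces in pairs according to their labels, and call the result $\omega'$.

Each half of the pillow cut along $\Delta$ is a pinched product of a face and an interval. Therefore
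\[
M(\omega)\setminus\Delta\cong M(\omega')\setminus E',
\]
where $E'$ is the union of the edges of $\omega'$ that come from the sides $34$. If these sides lie in distinct edges of $\omega$, then $\Delta$ is an embedded disc and $M(\omega)\cong M(\omega')$. This is the usual 2--0 move \cite{Burton}. If they lie in the same edge, we declare $E'$ deleted.

In every case, the degree of an undeleted edge drops by at most $24$. Apart from the two edges of degree three, no edge of $\omega$ of degree at most $D+24$ meets a tetrahedron of the special tangle, since this would produce a second short tangle. For the same reason, no other tetrahedron has two sides in such edges. So Proposition~\ref{solve} applies to $\omega'$, with no exceptional tetrahedron. This proves (b).

In case (c), $\Delta$ is a properly embedded annulus or M\"obius band. Its double is a torus or a Klein bottle in $DM(\omega)$. The complement of this surface is the double of $M(\omega')\setminus E'$, which is hyperbolic of finite volume. So the tori bounding a regular neighbourhood of the surface are $\pi_1$-injective on both sides. Hence $\pi_1(DM(\omega))$ contains $\mathbb Z^2$, and $M(\omega)$ is not hyperbolic.
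\end{proof}

\subsection{Closed geodesics}
Let $X$ be an upper bound for the $x_{ij}$ on $\cK$.

\begin{lemma}\label{geod}
There are constants $c_0>0$ and $C\ge6$ with the following property. In a hyperbolic complex as above, finite or not, with all shapes in $\cK$, a closed geodesic of length $t$ satisfies $t\ge c_0$. It is freely homotopic to a closed path in the graph with at most $k(t):=\lceil Ce^{0.6t}\rceil$ steps.
\end{lemma}

\begin{proof}
The universal cover is the complement in $\mathbb H^3$ of disjoint open half-spaces $\{\langle p,v\rangle>0\}$, with $\langle v,v\rangle=1$. Put $a_v(p)=-\langle p,v\rangle$, the hyperbolic sine of the distance to the corresponding boundary plane. By disjointness, only boundedly many planes come within a given distance of a point. For the same reason, there is $\varepsilon_0>0$ such that no point has $a_v<\varepsilon_0$ for three planes. For $v\ne v'$, the vector $v+v'$ is timelike or null, so $\log(a_v+a_{v'})$ is $1$-Lipschitz.

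Let $g$ be the holonomy of the geodesic, and let $p$ lie on its axis. We claim that
\[
a_v(p)+a_{v'}(p)\ge\varepsilon_0e^{-t/2}\qquad(v\ne v').
\]
Otherwise, both $a_v+a_{v'}$ and $a_{gv}+a_{gv'}$ are less than $\varepsilon_0$ at the midpoint of $[p,gp]$. Then $g$ preserves $\{v,v'\}$ and fixes $v+v'$, which is impossible for a loxodromic element.

Let $\sigma$ be a tetrahedron containing $p$. Write $p=\sum y_iv_i$ with $y_1\ge\dots\ge y_4\ge0$, and put $a_i=a_{v_i}(p)$. Then
\begin{equation}\label{coords}
a_i=\sum_{j\ne i}x_{ij}y_j-y_i\ge0,\qquad\sum_iy_ia_i=1 .
\end{equation}
Thus $y_1\le3Xy_2$ and $y_2(a_1+a_2)\le1$. By the claim, all $y_i$ and $a_i$ are at most $Ce^{t/2}$. Also $\min a_i\le1/\sum y_i$ and $\min a_i\le X\sum y_i$, so $\min a_i\le\sqrt X$.

Let $o_\sigma\in\mathbb H^3$ be proportional to $\sum v_i$. It is an interior point of $\sigma$, and $d(p,o_\sigma)\le t/2+C$. By compactness of $\cK$, a ball of fixed radius about $o_\sigma$ lies in $\sigma$, and $o_\sigma$ is within distance $C$ of all four planes of $\sigma$.

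Now take a unit interval $I$ of the axis. The balls of the tetrahedra that meet $I$ are disjoint. They lie within distance $t/2+C$ of $I$, and within distance $C$ of one of boundedly many planes. This region has volume $O(e^{t/2})$, so $I$ meets $O(e^{t/2})$ tetrahedra.

The tetrahedra that meet $[p,gp]$ are connected through their faces, and they include $\sigma$ and $g\sigma$. This gives a closed path with $O((1+t)e^{t/2})$ steps. If $t\le1$, a unit interval meets the distinct tetrahedra $g^j\sigma$ for $0\le j\le1/t$. So $1/t$ is bounded.
\end{proof}

Apply the lemma to a cycle of octahedra with trees attached. We see that $l(w)$ is either $0$ or at least $c_0$, and that $|w|\le k(t)$ for $w\in\cW_t$.

For a closed path $\gamma$ in the graph, let $\ell(\gamma)$ be the translation length of its holonomy. Attach to each face a frame by Gram--Schmidt orthogonalization of $v_1+v_2+v_3,v_1,v_2$. The holonomy of a path with at most $k$ steps is then a product of at most $k$ matrices. Each is a smooth function of the $x_{ij}$ of the tetrahedron crossed. In $\mathrm{SL}_2(\mathbb C)$ we have $4\cosh(\ell/2)=|\tr+2|+|\tr-2|$. So $\ell(\gamma)$ is continuous in the shapes, and for a cycle of size at most $k$ with shapes in $\cK$,
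\begin{equation}\label{perturb}
\Big|\cosh\frac{\ell(\gamma)}2-\cosh\frac{l(\gamma)}2\Big|\le C^k\max_f\ell_f^2 .
\end{equation}
The maximum is over the edges that meet the tetrahedra of $\gamma$.

\begin{lemma}\label{local}
Let $H$ be a non-special tangle with simple graph. Then $Y_H$ has a unique hyperbolic structure as above, and its shapes lie in $\cK$. Let $\omega_n\supset H$ have simple graphs, and suppose that the minimal size of their other tangles tends to infinity. Then the shapes of the tetrahedra of $H$ in $\omega_n$ converge to their shapes in $Y_H$.
\end{lemma}

\begin{proof}
Such sequences exist by \eqref{count} and Proposition~\ref{matching}. For large $n$, Proposition~\ref{adm}(a) applies. An edge that meets a tetrahedron of $H$ and is not closed in $H$ has degree tending to infinity, so its length tends to zero. Any subsequential limit of the shapes therefore defines a structure on $Y_H$ with shapes in $\cK$.

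For uniqueness, double the tetrahedra of $H$ along their free faces, and then double along the boundary. Any structure on $Y_H$ induces a complete metric of finite volume on this manifold. The double of a closed edge $e$ of $H$ is a closed geodesic of length $2\ell_e$. By Mostow--Prasad rigidity, these lengths are determined.
\end{proof}

\section{The systole for $M_n$}\label{s:sys}

\begin{proof}[Proof of Theorem~\ref{nonhyp}]
By Proposition~\ref{adm}, outside an event of probability $O(n^{-2})$, hyperbolicity fails exactly when $\omega$ contains $\Hadj$ with its two sides $34$ in one edge. By \eqref{count}, the expected number of copies of $\Hadj$ is asymptotic to $1/(24n)$. Two of the three matchings of four ends put two segments in the same edge. So Proposition~\ref{matching}, with $r=2$ and $W=\cV$, gives the probability $\frac23\cdot\frac1{24n}(1+o(1))$.
\end{proof}

We now compare $\sys=\sys(M(\omega))$ with $\sys^\circ=\sys^\circ(\omega)$. The law of the latter is known from Proposition~\ref{avoid}, since
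\begin{equation}\label{ratio}
\PP[\sys^\circ>t]=\bP[N_{\cW_t\cup\cV}]\,/\,\bP[N_\cV].
\end{equation}
Let $\eta(t)$ be the minimum of $1$ and the distance from $t$ to the positive values of $l$. For $t>0$ with $\eta=\eta(t)>0$, put
\[
k=k(t),\qquad d=\lceil C_1^k\eta^{-1/2}\rceil,
\]
where $C_1$ is a large constant. A cycle of size at most $k$ is \emph{spoiled} if it is not the walk of an edge and one of its tetrahedra meets an edge of degree at most $d$. The union of the cycle with the walk of that edge then contains a tangle of size at most $k+d$.

Let $\omega$ be admissible with $M(\omega)$ hyperbolic. Let $\gamma$ be an unspoiled cycle of size at most $k$, disjoint from the special tangle if there is one. Then
\begin{equation}\label{equiv}
0<\ell(\gamma)\le t\quad\Longleftrightarrow\quad\gamma\text{ has type in }\cW_t .
\end{equation}
Indeed, for the walk of an edge both statements are false. Otherwise, the right side of \eqref{perturb} is at most $C^k/d^2$, which is an arbitrarily small multiple of $\eta$ for large $C_1$. Each of $\ell(\gamma)$ and $l(\gamma)$ is $0$ or at least $c_0$. So either both vanish, or both are positive and they differ by less than $\eta$.

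\begin{lemma}\label{dichotomy}
Let $\omega$ be admissible, and suppose that exactly one of $\sys>t$ and $\sys^\circ>t$ holds. Then one of the following occurs.
\begin{enumerate}
\item[(1)] There is a tangle of size at most $k$ such that all cycles disjoint from it with type in $\cW_t$ are spoiled.
\item[(2)] There is a spoiled cycle, and all cycles with type in $\cW_t$ are spoiled.
\end{enumerate}
In particular, $\omega$ has a tangle of size at most $k+d$.
\end{lemma}

\begin{proof}
If there is a special tangle, it satisfies (1). This is vacuous if $\sys^\circ>t$, and follows from \eqref{equiv} if $\sys>t$. So assume that there is none.

If $\sys>t\ge\sys^\circ$, then \eqref{equiv} gives (2). If $\sys\le t<\sys^\circ$, no cycle has type in $\cW_t$. Lemma~\ref{geod} gives a closed non-backtracking path of at most $k$ steps with $0<\ell\le t$. Either its support contains a tangle, which gives (1), or it is a power of a cycle. That cycle is spoiled by \eqref{equiv}, which gives (2).
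\end{proof}

\subsection{A uniform bound}
Put $T=\frac32\log\log n$. We have $B(k(t))\le\exp(Ce^{0.65t})$. For $t\le T$ this is $n^{o(1)}$, and $k(t)\le(\log n)^{0.95}$ for large $n$.

\begin{lemma}\label{dominate}
Uniformly for $0<t\le T$ with $\eta(t)\ge n^{-1.1}$,
\[
n\,\big|\PP[\sys>t]-e^{-\lambda(t)}\big|\le\exp(Ce^{0.65t})\,\eta(t)^{-1/2}e^{-\lambda(t)}+n^{-1+o(1)}\eta(t)^{-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{ratio} and Proposition~\ref{avoid}(a), the bound holds with $\sys^\circ$ in place of $\sys$. It remains to bound the probability of the events in Lemma~\ref{dichotomy}. We may use $\bP$, because $\PP\le C\bP$. Note that $d\le n^{0.55+o(1)}$.

Apply Corollary~\ref{short} to the sides of the tetrahedra of each possible cycle of size at most $k$ that is not the walk of an edge. To the resulting patterns, add all possible tangles of size at most $k$. We obtain a family of patterns $\beta$ with
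\[
|\beta|\le n^{0.6},\qquad\Psi(\beta)\le Ck,\qquad\sum_\beta\bP[\beta]\le B(k)d/n .
\]
In both cases of Lemma~\ref{dichotomy}, $\omega$ contains some $\beta$ from this family such that all cycles disjoint from $\beta$ with type in $\cW_t$ are spoiled.

Condition on $\beta$. By Proposition~\ref{avoid}(b), the probability that there is no such cycle is at most $Ce^{-\lambda(t)}$. The expected number of such cycles $\gamma$ is at most $B(k)$. By Corollary~\ref{short} applied to $\beta\cup\gamma$, each is spoiled with conditional probability at most $B(k)d/n$. The total probability is therefore at most
\[
\frac{B(k)d}n\Big(e^{-\lambda(t)}+\frac{d}n\Big).
\]
Adding $O(n^{-2})$ for non-admissible $\omega$ gives the lemma.
\end{proof}

\subsection{The pointwise limit}

\begin{lemma}\label{pointwise}
Suppose that $t>0$ is not a value of $l$ or of $\sys(H)$. Then the sum in \eqref{psi} has finitely many non-zero terms, and $n(\PP[\sys>t]-e^{-\lambda(t)})\to\psi(t)e^{-\lambda(t)}$.
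\end{lemma}

\begin{proof}
By \eqref{ratio} and Proposition~\ref{avoid}(c),
\[
n\big(\PP[\sys^\circ>t]-e^{-\lambda(t)}\big)\to\big(a(\cW_t\cup\cV)-a(\cV)\big)e^{-\lambda(t)} .
\]
It remains to study $\delta=\one[\sys>t]-\one[\sys^\circ>t]$. Let $L=\max(k+d,2D+48)$. By Lemma~\ref{dichotomy}, $\delta=0$ unless $\omega$ has a tangle of size at most $L$. Two such tangles occur with probability $O(n^{-2})$. So by \eqref{count} and Proposition~\ref{matching},
\begin{equation}\label{sumH}
n\,\E[\delta]=\sum_{|H|\le L}\frac{\E[\delta\mid H]}{12|\Aut H|}+o(1),
\end{equation}
where we condition on a fixed copy of each type $H$ with simple graph.

Fix any such $H$, of any size, and condition on it. With probability $1-o(1)$, all other tangles have size at least $L_n$, for some $L_n\to\infty$. Then a closed non-backtracking path with at most $k$ steps either lies in $H$ or is a power of an unspoiled cycle disjoint from $H$. Let $N$ be the event that no cycle with type in $\cW_t$ is disjoint from $H$. By Proposition~\ref{matching}, $\PP[N\mid H]\to e^{-\lambda(t)}$. Moreover, $\sys^\circ>t$ exactly when $N$ holds and $\sys^\circ(H)>t$.

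Suppose that $H$ is not special. By Lemma~\ref{local}, the lengths of the paths in $H$ with at most $k$ steps converge to their lengths in $Y_H$. A length that tends to $0$ is eventually equal to $0$, by Lemma~\ref{geod}. Use that lemma in both $M(\omega)$ and $Y_H$, together with \eqref{equiv} and $t\ne\sys(H)$. For large $n$, we find that $\sys>t$ exactly when $N$ holds and $\sys(H)>t$. Hence
\begin{equation}\label{limH}
\E[\delta\mid H]\to e^{-\lambda(t)}\big(\one[\sys(H)>t]-\one[\sys^\circ(H)>t]\big).
\end{equation}
If $|H|>L$, the left side tends to $0$. So the corresponding term of \eqref{psi} vanishes.

Suppose that $H$ is special and that $M(\omega)$ is hyperbolic. We use the triangulation $\omega'$ of Proposition~\ref{adm}(b). A closed non-backtracking path of at most $k$ steps that meets the modified part cannot leave it, since an excursion would give a second tangle of bounded size in $\omega$. The modified part contains no cycle, other than the null-homotopic walk of the edge of degree four in the case of $\Hopp$. So $\sys>t$ exactly when $M(\omega)$ is hyperbolic and $N$ holds.

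For $\Hopp$, this gives \eqref{limH}. For $\Hadj$, Proposition~\ref{matching} with $r=2$ shows that the event has limiting probability $\frac13e^{-\lambda(t)}$. So we must subtract $\frac23e^{-\lambda(t)}$ from the right side of \eqref{limH}. In \eqref{sumH} this contributes $-\frac1{36}e^{-\lambda(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $F_n(t)=n(\PP[\sys>t]-e^{-\lambda(t)})$. We must show that $F_n\to\psi e^{-\lambda}$ in $L^1((1+t)^p\,dt)$. Convergence almost everywhere is Lemma~\ref{pointwise}.

The function $l$ takes at most $\exp(Ce^{0.65t})$ values below $t+2$, and $\eta^{-1/2}$ is integrable near each of them. By Lemma~\ref{growth}, the first term in Lemma~\ref{dominate} therefore lies in $L^1((1+t)^p\,dt)$. The second term has weighted integral $n^{-1+o(1)}$ over the range of that lemma. The set $\{t\le T:\eta(t)<n^{-1.1}\}$ has measure at most $n^{-1.1+o(1)}$, and $|F_n|\le n$, so its contribution tends to zero.

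For $t>T$, choose $t_0\in[T-1,T]$ with $\eta(t_0)\ge n^{-o(1)}$. Since $\lambda(t_0)\ge c(\log n)^{1.05}$, Lemma~\ref{dominate} gives $\PP[\sys>t_0]\le n^{-2+o(1)}$. If $M_n$ is hyperbolic, its boundary is a totally geodesic surface of area $O(n)$. So $\sys\le2\log n+C$ always. Together with Lemma~\ref{growth}, this gives $\int_T^\infty(1+t)^p|F_n|\,dt\to0$.

Thus $|F_n|$ is bounded by a fixed integrable function plus a function that tends to zero in $L^1((1+t)^p\,dt)$. Dominated convergence completes the proof.
\end{proof}

\begin{remark}\label{sharp}
Conditioning on hyperbolicity replaces $\psi$ by $\psi+1/36$. The rate $1/n$ is still sharp, because $\psi$ is not constant. To see this, take the cycle of the word left--left--right in Lemma~\ref{growth}, which has trace $4$. In its first tetrahedron, close the side between the two free faces into an edge of degree $j$, using new tetrahedra. Call the resulting tangle $H$.

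By \eqref{adj}, this side has $s=\tan(\pi/j)$. In the upper half-space, two unit-diameter hemispheres at hyperbolic distance $\ell$ have centres $\cosh(\ell/2)$ apart. So the off-diagonal entry of the first matrix becomes $1/\cos(\pi/j)$. For large $j$, Lemma~\ref{geod} then gives $2\cosh(\sys(H)/2)=3+1/\cos(\pi/j)$, and $\sys(H)$ is not a value of $l$. Near this point all terms of \eqref{psi} are non-increasing, and one of them jumps.
\end{remark}

\section{The systole for the double}\label{s:double}

\begin{proof}[Proof of Theorem~\ref{double}]
Sample $r$ of the $6n$ sides independently and uniformly. With probability $1-o(1)$ they lie in distinct tetrahedra. By Proposition~\ref{matching}, with $\beta=\emptyset$ and $W=\cV$, the pairing of their ends is asymptotically uniform under $\PP$. A given partition of the $r$ sides into edges, with block sizes $b_1,\dots,b_j$, comes from $\prod_i2^{b_i-1}(b_i-1)!$ matchings. Its limiting probability is therefore
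\[
\frac{\prod_i2^{b_i-1}(b_i-1)!}{(2r-1)!!}=\frac{\vartheta^j\prod_i(b_i-1)!}{\vartheta(\vartheta+1)\cdots(\vartheta+r-1)},\qquad\vartheta=\frac12 .
\]
This is the Ewens formula, the law of the partition sampled from the Poisson--Dirichlet distribution of parameter $\vartheta$. By Kingman's theorem \cite[Chapter 2]{Pitman}, convergence of the sampled partitions for every $r$ is equivalent to convergence in distribution of the ranked frequencies. This proves the first assertion.

With probability $1-o(1)$, Proposition~\ref{adm}(a) applies. Then \eqref{comp} gives $\ell_e\ge c/d_e$ for all edges. By Corollary~\ref{short}, a given side lies in an edge of degree at most $n^{1/4}$ with probability $O(n^{-3/4})$. So with probability $1-o(1)$, at most $n^{1/3}$ tetrahedra meet such an edge, and in all the others every length is $O(n^{-1/4})$. By \eqref{comp}, the angle equation gives $d_e\ell_e=2\pi+o(1)$ uniformly for $d_e\ge\sqrt n$. Since $V_1>0$ almost surely, it follows that $d_1\min_e\ell_e\to2\pi$ in probability.

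We next show that every sufficiently short geodesic arc orthogonal to $\partial M_n$ at both ends is an edge. Let it start at $p=\sum y_iv_i$, on the plane $v_1^\perp$ of a tetrahedron $\sigma$. It is parametrized by $p\cosh\tau-v_1\sinh\tau$. So it stays in $\sigma$ until it reaches another boundary plane of $\sigma$ or the face $y_1=0$. On that face, \eqref{coords} gives $a_1\ge\sum y_i\ge X^{-1/2}$. Hence an arc whose length $\tau$ satisfies $\sinh\tau<X^{-1/2}$ is the common perpendicular of two boundary planes of $\sigma$, which is a side.

A closed geodesic of $DM_n$ that lies in one copy of $M_n$ has length at least $c_0$. Any other contains at least two geodesic arcs with ends on $\partial M_n$, each at least as long as the shortest orthogonal arc. Conversely, the double of an edge $e$ is a closed geodesic of length $2\ell_e$. So with probability $1-o(1)$,
\[
\sys(DM_n)=2\min_e\ell_e=\frac{4\pi+o(1)}{d_1}.
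\]
Since $d_1/6n\to V_1$, the second assertion follows. The last one holds because $V_1$ is not almost surely constant.
\end{proof}

\begin{thebibliography}{MWW04}

\bibitem[BCP19]{BCP} T.~Budzinski, N.~Curien and B.~Petri, \emph{Universality for random surfaces in unconstrained genus}, Electron. J. Combin. 26 (2019).

\bibitem[Bur13]{Burton} B.~A.~Burton, \emph{Computational topology with Regina: algorithms, heuristics and implementations}, Contemp. Math. 597 (2013).

\bibitem[CP16]{CP} S.~Chmutov and B.~Pittel, \emph{On a surface formed by randomly gluing together polygonal discs}, Adv. in Appl. Math. 73 (2016).

\bibitem[FGH22]{FGH} K.~Feng, H.~Ge and B.~Hua, \emph{Combinatorial Ricci flows and the hyperbolization of a class of compact 3-manifolds}, Geom. Topol. 26 (2022).

\bibitem[FP04]{FP} R.~Frigerio and C.~Petronio, \emph{Construction and recognition of hyperbolic 3-manifolds with geodesic boundary}, Trans. Amer. Math. Soc. 356 (2004).

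\bibitem[Fri08]{Friedman} J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. 195 (2008).

\bibitem[Gam06]{Gamburd} A.~Gamburd, \emph{Poisson--Dirichlet distribution for random Belyi surfaces}, Ann. Probab. 34 (2006).

\bibitem[LS09]{LS} L.~Lu and L.~A.~Sz\'ekely, \emph{A new asymptotic enumeration technique: the Lov\'asz Local Lemma}, arXiv:0905.3983.

\bibitem[LY18]{LY} F.~Luo and T.~Yang, \emph{Volume and rigidity of hyperbolic polyhedral 3-manifolds}, J. Topol. 11 (2018).

\bibitem[MWW04]{MWW} B.~D.~McKay, N.~C.~Wormald and B.~Wysocka, \emph{Short cycles in random regular graphs}, Electron. J. Combin. 11 (2004).

\bibitem[Pet17]{Petri} B.~Petri, \emph{Random regular graphs and the systole of a random surface}, J. Topol. 10 (2017).

\bibitem[Pit06]{Pitman} J.~Pitman, \emph{Combinatorial stochastic processes}, Lecture Notes in Math. 1875, Springer, 2006.

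\bibitem[PR22]{PR} B.~Petri and J.~Raimbault, \emph{A model for random three-manifolds}, Comment. Math. Helv. 97 (2022), 729--768.

\bibitem[RS23]{RSspec} A.~Roig-Sanchis, \emph{The length spectrum of random hyperbolic 3-manifolds}, arXiv:2311.04785.

\bibitem[RS24]{RS} A.~Roig-Sanchis, \emph{The systole of random hyperbolic 3-manifolds}, arXiv:2406.11783.

\bibitem[Uem26]{Uemura} S.~Uemura, \emph{Local combinatorial criteria for geometric hyper-ideal triangulations via combinatorial Ricci flow}, arXiv:2609.34108.

\bibitem[Zha26]{Zhao} X.~Zhao, \emph{Combinatorial Ricci flows and hyperbolic structures on a class of compact 3-manifolds with boundary}, arXiv:2601.15174.

\end{thebibliography}

\end{document}
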